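\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\operatorname{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}

\title{Removing Additive Structure by Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Xu [STOC'23] gave a subquadratic reduction from $3$SUM to $3$SUM on Sidon sets of $n$ integers bounded by $n^{3+\delta}$. We give a short proof of this result, with the same input range and the same Las Vegas guarantee.

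The original proof lowers the additive energy of the input by repeated calls to an algorithmic Balog--Szemer\'edi--Gowers theorem and to a $3$SUM algorithm for sets of small doubling. We replace this by one step: draw three small random subsets $X,Y,Z$ of the input and delete every number in $X+Y-Z$. A first-moment computation bounds the remaining energy. We also replace the original hash family by a single random inner product, tagged with a squared norm. The only algorithmic result we import is Strassen's matrix multiplication.
\end{abstract}

\section{Introduction}

It is easier to reduce from a problem when its inputs may be assumed to have a special form. For $3$SUM, which asks whether a set of integers contains three numbers of sum zero, a very strong assumption is that the input is a \emph{Sidon set}: $a+b=c+d$ holds in it only when $\{a,b\}=\{c,d\}$. Jin and Xu proved that this assumption can be made.

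\begin{theorem}[{\cite[Theorem 1.1]{JX23}}]\label{thm:main}
Let $\delta>0$ be a constant. The $3$SUM hypothesis implies that $n^{2-o(1)}$ time is needed to solve $3$SUM on Sidon sets of $n$ integers from $[-n^{3+\delta},n^{3+\delta}]$.
\end{theorem}

From there they obtained reductions to $4$-Cycle Enumeration, approximate distance oracles and $4$-Variate Linear Degeneracy Testing (4-LDT). Their proof is long and rests on the Balog--Szemer\'edi--Gowers (BSG) theorem. Chan and Xu \cite{CX24} later reached the graph problems by a much shorter route through Exact Triangle, but that route does not produce Sidon sets. This leaves the following question.

\begin{quote}
\centering\em Is there a short reduction from $3$SUM to $3$SUM on Sidon sets that needs no structure theorem from additive combinatorics?
\end{quote}

\subsection{Our Results}

We give such a reduction.

\begin{theorem}\label{thm:reduction}
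Fix $\delta\in(0,1]$. There is a Las Vegas algorithm that solves $3$SUM on $n$ integers of absolute value $n^{O(1)}$ using a $3$SUM oracle, such that:
\begin{enumerate}[(a)]
\item every query is a Sidon set $S\subseteq[-|S|^{3+\delta},|S|^{3+\delta}]$;
\item if a query $S$ is charged $|S|^{2-\delta}$, the expected running time is at most $n^{2-\delta/1800+o(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:reduction}]
Suppose the Sidon instances of Theorem~\ref{thm:main} can be solved in $O(n^{2-\eps})$ time. Use this algorithm as the oracle in Theorem~\ref{thm:reduction}, with parameter $\min\{\delta,\eps,1\}$. If it has bounded error, answer each query by the majority of $O(\log n)$ runs. This solves $3$SUM in $n^{2-\Omega(1)}$ time.
\end{proof}

The same proof gives the generalization to small-coefficient relations that Jin and Xu use for 4-LDT; see Section~\ref{sec:relations}.

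\paragraph{Status of the hypothesis.}
Alman and Vassilevska Williams \cite{AV26} recently refuted the $3$SUM hypothesis; see also \cite{CIMY26,KL26}. Read as a bare implication, Theorem~\ref{thm:main} is therefore now vacuous, and the new algorithms meet the time bound of Theorem~\ref{thm:reduction} without any oracle. Our subject is the transformation of arbitrary instances into Sidon instances, and we use nothing from those works.

\subsection{Technical Overview}

We keep the two-phase plan of \cite{JX23,ABF23}. First the additive energy, which is the number of solutions to $a+b=c+d$, is lowered to $O(n^3/K)$, where $K$ is a small power of $n$. Then the set is hashed into small instances, as in the self-reduction of \cite{BDP08}.

\paragraph{Lowering the energy.}
Sample subsets $X,Y$ of about $\sqrt{nK}$ input numbers and a subset $Z$ of about $K$ input numbers. A sum with many more than $n/K$ representations is likely to lie in $X+Y$. If $a+b\in X+Y$ for many more than $n/K$ input numbers $b$, then one such $b$ is likely to lie in $Z$, which puts $a$ in $X+Y-Z$. So the numbers outside $X+Y-Z$ carry little energy. The numbers inside lie in about $K$ translates of $X+Y$, and one sparse matrix product checks a whole translate for solutions.

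\paragraph{Hashing.}
We write each number as a vector of digits, and hash it to its squared norm together with a random inner product. Three points on a sphere are never collinear, so \emph{any} three distinct numbers collide with probability at most $1/m^2$, where $m$ is the modulus. As a result, few relations $a+b=c+d$ survive in the small instances. We list them and treat the numbers involved directly.

\paragraph{Comparison with \cite{JX23}.}
The first phase of Jin and Xu needs estimation of popular sums, an algorithmic BSG theorem, a sumset inequality of Ruzsa, sparse convolution, a covering algorithm for sets of small doubling, and an outer loop. Here Lemmas~\ref{lem:energy} and~\ref{lem:product} replace all of these. The price is that we use fast matrix multiplication where they use the fast Fourier transform.

Their second phase concatenates many hash functions, analyzes them by a greatest-common-divisor argument that fails on certain triples, and excludes those triples by a separate Behrend partition. Lemma~\ref{lem:hash} replaces this. The remaining devices are theirs: listing and deleting the surviving relations, shifting three buckets apart, and reducing modulo a random prime. We apply them in one pass.

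\subsection{Further Related Works}

Abboud, Bringmann and Fischer \cite{ABF23}, independently of \cite{JX23}, reduced $3$SUM to sets of energy $n^{2+\delta}$, and Fischer, Jin and Xu \cite{FJX25} derandomized that result. Both use the BSG theorem and stop short of Sidon sets.

The work closest to our first phase is \cite{CX24}, which avoids the BSG theorem for Exact Triangle by repeatedly removing structured edge sets with matrix products. It is inspired by Chan, Vassilevska Williams and Xu \cite{CVX23}, who used matrix products to handle popular sums. Lemma~\ref{lem:product} is an application of Matou\v{s}ek's heavy/light technique \cite{Mat91}. Fischer, Jin and Xu \cite{FJX26} solve $3$SUM on subsets of much larger sumsets using a higher-order BSG theorem. They also use the fact that two random samples cover the sums with many representations. We have not found Lemma~\ref{lem:energy} in the literature.

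Our hash function combines classical parts: inner-product hashing in the style of Carter and Wegman \cite{CW79}, enumeration of carries (see, e.g., \cite{CX24}), and Behrend's spheres \cite{Beh46}, which were used for $3$SUM in \cite{DGS20,JX23}.

\subsection{Paper Organization}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:moderate} and~\ref{sec:sidon} contain the two phases and prove Theorem~\ref{thm:reduction}. Section~\ref{sec:relations} gives the generalization, and Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prelim}

The input is a set $A\subseteq\Z\cap[-U,U]$ of size $n$, where $U=n^{O(1)}$ is an integer and $n$ is sufficiently large. A \emph{solution} is a triple of elements $a,b,c$, not necessarily distinct, with $a+b+c=0$. The $3$SUM hypothesis asserts that for $U=n^3$, no word-RAM algorithm with $O(\log n)$-bit words decides whether a solution exists in $O(n^{2-\eps})$ time, for any constant $\eps>0$.

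To \emph{test $a$ against} a sorted set $B$ is to decide whether $a+b+c=0$ for some $b,c\in B$. Two pointers do this in $O(|B|)$ time, so brute force solves $3$SUM on $B$ in $O(|B|^2)$ time.

We write $X\pm Y=\{x\pm y: x\in X,\ y\in Y\}$ and take $a\bmod p\in\{0,\dots,p-1\}$. The \emph{additive energy} of $B$ is
\[E(B)=|\{(a,b,c,d)\in B^4: a+b=c+d\}|.\]
The notation $\tO$ hides powers of $\log n$, and $f\lesssim g$ means $f\le g\cdot n^{o(1)}$.

Besides standard inequalities we use two facts. Two $N\times N$ matrices with entries in $\{0,1\}$ can be multiplied over $\Z$ in $O(N^{2.81})$ time \cite{Str69}. The interval $[V,2V]$ contains $\Omega(V/\log V)$ primes.

\section{Reduction to Moderate Energy}\label{sec:moderate}

From now on $K=n^{0.02}$.

\begin{theorem}\label{thm:moderate}
In $O(n^{1.995})$ expected time, one can compute a random subset $\hat A\subseteq A$ with $\Ex[E(\hat A)]\le 2n^3/K$, and decide without error whether some solution in $A$ uses an element outside $\hat A$.
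\end{theorem}

\subsection{Overview}

The first lemma says what to delete, and the second checks the deleted numbers.

\begin{lemma}[Energy outside a random sumset]\label{lem:energy}
Let $\rho=K/n$. Put each element of $A$ into $X$ with probability $\sqrt\rho$, into $Y$ with probability $\sqrt\rho$, and into $Z$ with probability $\rho$, all independently. Then $\hat A=A\setminus(X+Y-Z)$ satisfies $\Ex[E(\hat A)]\le 2n^3/K$.
\end{lemma}

\begin{lemma}[Testing a sumset]\label{lem:product}
Let $X,Y$ be sets of at most $N\le n$ integers of absolute value $n^{O(1)}$. In $\tO(nN^{1.91})$ deterministic time, one can test $x+y$ against $A$ for all $(x,y)\in X\times Y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:moderate}]
Sample $X,Y,Z$ as in Lemma~\ref{lem:energy}. For each $z\in Z$, apply Lemma~\ref{lem:product} to $X$ and $Y-z$, and look up every $x+y-z$ in $A$. This finds all elements of $A\setminus\hat A$ and tests them against $A$.

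The time is always polynomial. By the Chernoff bound, $|X|,|Y|\le2\sqrt{nK}$ and $|Z|\le 2K$ except with probability $\exp(-\Omega(K))$. So the expected time is $\tO(K\cdot n\cdot(nK)^{0.955})=\tO(n^{1.9941})$.
\end{proof}

\subsection{Energy Outside a Random Sumset}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $r(t)\le n$ be the number of pairs $(c,d)\in A^2$ with $c+d=t$. For $a\in A$ let $\Gamma(a)=\{b\in A: a+b\in X+Y\}$, so that $a\in\hat A$ exactly when $\Gamma(a)\cap Z=\emptyset$. Splitting according to whether $b\in\Gamma(a)$ gives
\[
E(\hat A)\le\sum_{a\in\hat A,\,b\in A}r(a+b)
\le\sum_{a,b\in A}r(a+b)\,\one[a+b\notin X+Y]+n\sum_{a\in A}|\Gamma(a)|\,\one[\Gamma(a)\cap Z=\emptyset].
\]
The $r(t)$ pairs with sum $t$ have distinct first entries and distinct second entries, so they fall into $X\times Y$ independently, each with probability $\rho$. Hence
\[
\Pr[t\notin X+Y]=(1-\rho)^{r(t)},\qquad\text{and also}\qquad \Pr[\Gamma(a)\cap Z=\emptyset\mid X,Y]=(1-\rho)^{|\Gamma(a)|}.
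\]
For every $k\ge0$ we have $k(1-\rho)^k\le k\exp(-\rho k)\le1/\rho$. So every term of the two sums on the right has expectation at most $1/\rho$, and $\Ex[E(\hat A)]\le 2n^2/\rho=2n^3/K$.
\end{proof}

\subsection{Testing a Sumset}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Rewrite $x+y+b+c=0$ as $x+b=-y-c$. For $w\in\Z$ define
\[P[x,w]=\one[w\in x+A],\qquad Q[w,y]=\one[w\in-y-A].\]
We need to know which entries of $PQ$ are nonzero. Each matrix has at most $nN$ ones, which we list and sort by $w$. Call $w$ \emph{heavy} if column $w$ of $P$ has more than $N^{0.9}$ ones, and \emph{light} otherwise.

For each entry $Q[w,y]=1$ with $w$ light, go through the ones in column $w$ of $P$. This computes the contribution of all light indices in $O(nN^{1.9})$ time. There are at most $nN^{0.1}$ heavy indices. Their contribution is a sum of $O(n/N^{0.9})$ products of $N\times N$ matrices, which takes $O(nN^{1.91})$ time by Strassen's algorithm.
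\end{proof}

\section{Reduction to Sidon Sets}\label{sec:sidon}

We now prove Theorem~\ref{thm:reduction}, using the following hash function. It is constructed in Section~\ref{sec:hash}.

\begin{lemma}[Hash family]\label{lem:hash}
Let $m\in[\sqrt n,n]$ be prime. There is a set $\Lambda$ of $\lesssim m$ labels, a random function $h\colon\Z\cap[-U,U]\to\Lambda$, and a set $T\subseteq\Lambda^3$ determined together with $h$, such that:
\begin{enumerate}[(i)]
\item if $a+b+c=0$, then $(h(a),h(b),h(c))\in T$;
\item any two labels, in any two positions, extend to at least one and at most $n^{o(1)}$ triples of $T$, and these can be listed in $n^{o(1)}$ time;
\item for distinct $a,b,c$, we have $\Pr[h(a)=h(b)]\le1/m$ and $\Pr[h(a)=h(b)=h(c)]\le1/m^2$.
\end{enumerate}
The function $h$ can be sampled and evaluated in $n^{o(1)}$ time.
\end{lemma}

By (ii), $|T|\lesssim m^2$, each label occurs in $\lesssim m$ triples of $T$, and $\lesssim m$ triples of $T$ have a repeated label.

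\subsection{The Self-Reduction}

Set
\[\gamma=\delta/12,\qquad s=K^{1/3}=n^{1/150},\qquad V=s^{3+3\gamma},\]
and fix a prime $m\in[n/s^{1-\gamma},\,2n/s^{1-\gamma}]$. The following algorithm stops with YES as soon as a test or a brute-force search detects a solution in $A$. If that never happens, it answers NO.

\begin{enumerate}[(1)]
\item Apply Theorem~\ref{thm:moderate} to obtain $\hat A$ and to test the elements of $A\setminus\hat A$.

\item Sample $h$ and $T$, and form the buckets $B_i=\{a\in\hat A: h(a)=i\}$. If a bucket has more than $s$ elements, test each of them against $A$ and empty the bucket.

\item Pick a uniformly random prime $p\in[V,2V]$. A \emph{bucket pair} is an ordered pair of distinct elements of one bucket. A \emph{conflict} is a tuple $(a,a',b,b')$ such that $(a,a')$ and $(b,b')$ are different bucket pairs and
\[a-a'\equiv b-b'\pmod p.\]
List all conflicts by sorting the bucket pairs by their difference modulo $p$. For each conflict and each $\tau\in T$ in which both $h(a)$ and $h(b)$ occur, \emph{mark} $a$ in $\tau$.

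\item For each $\tau=(i,j,k)\in T$, test the elements marked in $\tau$ against $B_i\cup B_j\cup B_k$. Let $C_i,C_j,C_k$ be the three buckets without these elements, and let $C$ be their union.

If $i,j,k$ are distinct and $|C|\ge s^{1-2\gamma}$, query the oracle on $S_e=f_e(C)$ for $e=0,1,2$, where
\[
f_e(a)=(a\bmod p)+\begin{cases}10p&a\in C_i,\\ 30p&a\in C_j,\\ -40p-ep&a\in C_k.\end{cases}
\]
If no query was made, or some answer was YES, solve $3$SUM on $C$ by brute force.
\end{enumerate}

\begin{lemma}[The queries]\label{lem:queries}
Every query $S_e$ is a Sidon set contained in $[-|S_e|^{3+\delta},|S_e|^{3+\delta}]$. One of $S_0,S_1,S_2$ has a solution if and only if $p\mid a+b+c$ for some $(a,b,c)\in C_i\times C_j\times C_k$.
\end{lemma}

\begin{proof}
Let $\lambda(a)$ equal $1,3,-4$ on $C_i,C_j,C_k$ respectively. Then
\[f_e(a)\equiv a\pmod p\qquad\text{and}\qquad|f_e(a)-10p\lambda(a)|\le2p.\]
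So if a signed sum of at most four values $f_e(a)$ vanishes, then the same sum of the numbers $a$ vanishes modulo $p$. The same sum of the integers $\lambda(a)$ vanishes too, because $4\cdot2p<10p$.

\emph{Range.} If $f_e(a)=f_e(a')$ with $a\ne a'$, then $a,a'$ share a bucket and are congruent modulo $p$. Then $(a,a',a',a)$ is a conflict and $a$ was marked, a contradiction. So $f_e$ is injective and $|S_e|\ge s^{1-2\gamma}$. Since $(1-2\gamma)(3+\delta)\ge3+4\gamma$, all elements have absolute value at most $42p\le s^{3+4\gamma}\le|S_e|^{3+\delta}$.

\emph{Sidon property.} Suppose $f_e(a)+f_e(b)=f_e(c)+f_e(d)$ with $\{a,b\}\neq\{c,d\}$. By injectivity, $\{a,b\}$ and $\{c,d\}$ are disjoint. As $\{1,3,-4\}$ is a Sidon set, we may assume $\lambda(a)=\lambda(c)$ and $\lambda(b)=\lambda(d)$. Then $(a,c,d,b)$ is a conflict and $a$ was marked, a contradiction.

\emph{Solutions.} Three values from $\{1,3,-4\}$ sum to zero only if each occurs once. So a solution in $S_e$ comes from some $(a,b,c)\in C_i\times C_j\times C_k$ with $p\mid a+b+c$. Conversely, the residues of such a triple sum to $ep$ for some $e\in\{0,1,2\}$, which gives a solution in $S_e$.
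\end{proof}

Since $V=n^{\Omega(1)}$, a nonzero integer $t$ with $|t|\le4U$ has $O(1)$ prime factors in $[V,2V]$. Hence
\begin{equation}\label{eq:prime}
\Pr[\,p\text{ divides }t\,]\lesssim1/V.
\end{equation}

\begin{lemma}[Few marks]\label{lem:marks}
Let $M$ be the number of marks placed in Step~(3), counted with repetition. Then $\Ex[M]\lesssim m^2s^{1-3\gamma}+n^2/s^2$.
\end{lemma}

\begin{proof}
First consider conflicts with $a-a'\ne b-b'$ in $\Z$. Fix everything but $p$. The buckets of each $\tau\in T$ supply at most $(3s)^4$ tuples. By \eqref{eq:prime}, these conflicts cause $\lesssim m^2s^4/V=m^2s^{1-3\gamma}$ marks in expectation.

Now fix only $\hat A$, and take one of the at most $E(\hat A)$ tuples in $\hat A^4$ with $a-a'=b-b'\ne0$ and $(a,a')\neq(b,b')$. It has at least three distinct entries, since otherwise $(b,b')=(a',a)$ and $a-a'=a'-a$. We apply Lemma~\ref{lem:hash}.
\begin{itemize}
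\item It is a conflict with $h(a)\neq h(b)$ with probability at most $1/m$, as this requires $h(a)=h(a')$. It then causes $\lesssim1$ marks.
\item It is a conflict with $h(a)=h(b)$ with probability at most $1/m^2$, as three distinct numbers must collide. It then causes $\lesssim m$ marks.
\end{itemize}
Averaging over $\hat A$, these tuples cause $\lesssim\Ex[E(\hat A)]/m\le2n^3/(s^3m)\le2n^2/s^2$ marks in expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Part (a) is in Lemma~\ref{lem:queries}.

\emph{Correctness.} The answer YES is given only when $A$ has a solution. Conversely, let $(a,b,c)$ be a solution and suppose the algorithm reaches Step~(3). Then $a,b,c$ are still in their buckets, and $\tau=(h(a),h(b),h(c))\in T$. If one of them is marked in $\tau$, its test succeeds. Otherwise $(a,b,c)\in C_i\times C_j\times C_k$. By Lemma~\ref{lem:queries}, brute force is then run on $C$, and it succeeds.

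\emph{Running time.} We show that every expected cost is $\lesssim n^2/s^\gamma=n^{2-\delta/1800}$. Since
\[m^2s^{2-3\gamma}\le4n^2/s^\gamma,\]
we can afford expected time $\lesssim s^{2-3\gamma}$ for each triple of $T$.

Step~(1) takes $O(n^{1.995})$ time. In Step~(2), the bucket of a given element has expected size at most $1+n/m\le2s^{1-\gamma}$. By Markov's inequality the element is tested with probability at most $2/s^\gamma$, so the step costs $O(n^2/s^\gamma)$.

In Step~(3), sieving for the primes and sorting the at most $ns$ bucket pairs take $\tO(ns)$ time. Every conflict causes a mark, so listing and marking take time $\lesssim M$. Testing the marked elements in Step~(4) takes $O(sM)$ time, and $\Ex[sM]\lesssim m^2s^{2-3\gamma}+n^2/s$ by Lemma~\ref{lem:marks}.

For each triple, building the sets costs $\tO(s)$ and the queries cost $O(s^{2-\delta})$. Brute force is run in the following cases only.
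\begin{itemize}
\item The triple repeats a label. This costs $\lesssim ms^2\le ns^2$ in total.
\item We have $|C|<s^{1-2\gamma}$. This costs $O(s^{2-4\gamma})$ per triple.
\item The prime $p$ divides a nonzero sum $a+b+c$ with $(a,b,c)\in B_i\times B_j\times B_k$. By \eqref{eq:prime} this has probability $\lesssim s^3/V=s^{-3\gamma}$, so it costs $\lesssim s^{2-3\gamma}$ per triple in expectation.
\item The set $C$ has a solution. This costs $O(s^2)$ and ends the algorithm.\qedhere
\end{itemize}
\end{proof}

\subsection{Construction of the Hash Function}\label{sec:hash}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
Let $q=\lceil\log n\rceil$ and $D=\lceil\log_q(2U+1)\rceil=O(\log n/\log\log n)$. Let $v(a)\in\{0,\dots,q-1\}^D$ be the vector of base-$q$ digits of $a+U$. Choose $u\in\F_m^D$ uniformly, and define
\[h(a)=\big(\langle u,v(a)\rangle\bmod m,\ \|v(a)\|_2^2\big)\ \in\ \Lambda:=\F_m\times\{0,\dots,Dq^2-1\}.\]

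If $a+b+c=0$, then adding $a+U$, $b+U$ and $c+U$ in base $q$ gives $3U$, with carries $\kappa_0=0$ and $\kappa_1,\dots,\kappa_D\in\{0,1,2\}$. For $0\le i<D$, coordinate $i$ of $v(a)+v(b)+v(c)$ equals digit $i$ of $3U$ plus $q\kappa_{i+1}-\kappa_i$. So this vector lies in an explicit set $\Delta$ of at most $3^D$ vectors. Let $T$ consist of the triples of labels whose first components sum to $\langle u,w\rangle$ in $\F_m$ for some $w\in\Delta$. Then (i) holds, and so does (ii), because $3^D\cdot Dq^2=n^{o(1)}$.

For (iii), the vector $v(b)-v(a)$ is nonzero modulo $m$, so it is orthogonal to $u$ with probability $1/m$. Three distinct numbers can collide only if $v(a),v(b),v(c)$ lie on one sphere. A line meets a sphere in at most two points, so in that case $v(b)-v(a)$ and $v(c)-v(a)$ are linearly independent over $\R$. They therefore have a nonzero $2\times2$ minor. Its absolute value is less than $2q^2<m$, so the two vectors are also independent over $\F_m$. Both are orthogonal to $u$ with probability $1/m^2$.
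\end{proof}

\section{Extension to Small-Coefficient Relations}\label{sec:relations}

The proof of Theorem~\ref{thm:main} is complete. This section recovers the more general \cite[Theorem 4.2]{JX23}. A \emph{nontrivial $4$-term $\ell$-relation} is an equation $\sum_{\nu=1}^4\beta_\nu a_\nu=0$, with integer coefficients in $[-\ell,\ell]$ of sum zero, in which some coefficient remains nonzero after equal numbers $a_\nu$ are collected.

\begin{theorem}
For each constant integer $\ell\ge1$, Theorem~\ref{thm:reduction} holds with queries that contain no nontrivial $4$-term $\ell$-relation.
\end{theorem}

\begin{proof}
We make two changes to the algorithm.

First, a conflict is now a congruence $\sum_\nu\beta_\nu a_\nu\equiv0\pmod p$ on two to four distinct elements of the buckets. Its coefficients are nonzero integers that satisfy $\sum_\nu|\beta_\nu|\le4\ell$ and sum to zero within each bucket. Its elements are marked in every $\tau$ containing all their labels. Conflicts within one bucket are listed exhaustively in $O(ns^3)$ time. Any other conflict has the form $\beta(a-a')\equiv\beta'(b-b')$ for bucket pairs from two buckets. These are listed by sorting the values $\beta(a-a')\bmod p$ and discarding the $O(ns^3)$ matches within a bucket.

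Second, let $g=10\ell$, let $\lambda$ take the values $1,g,-1-g$, and use the offsets $gp\lambda$ in place of $10p,30p,-40p$. Take a nontrivial relation in $S_e$ and collect equal terms. Let $\sigma_1,\sigma_2,\sigma_3$ be its coefficient sums on the three parts. Since $4\ell\cdot2p<gp$, the relation also holds for $\lambda$, that is,
\[(\sigma_1-\sigma_3)+g(\sigma_2-\sigma_3)=0.\]
As $|\sigma_1-\sigma_3|<g$, the three sums are equal, and hence all zero. So the relation gives a conflict among unmarked elements, which is impossible. The rest of Lemma~\ref{lem:queries} holds as before, with elements of absolute value $O(p)$.

It remains to check Lemma~\ref{lem:marks}. Conflicts that fail over $\Z$ are counted as before. A conflict that holds over $\Z$ has at least three distinct elements. If it has exactly three, rewrite $\beta_3a_3$ as $2\beta_3a_3-\beta_3a_3$. So it solves one of $O(1)$ equations with four nonzero coefficients. We bound the solutions of each equation as in \cite{JX23}. With $F(\theta)=\sum_{a\in\hat A}\exp(2\pi\mathrm{i}a\theta)$, H\"older's inequality shows that their number is
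\[\int_0^1\prod_{\nu=1}^4F(\beta_\nu\theta)\,d\theta\le\prod_{\nu=1}^4\Big(\int_0^1|F(\beta_\nu\theta)|^4\,d\theta\Big)^{1/4}=E(\hat A).\]
So there are $O(E(\hat A))$ candidates for such conflicts. By the two cases in Lemma~\ref{lem:marks}, each causes $\lesssim1/m$ marks in expectation. The running time is unchanged.
\end{proof}

\section{Open Questions}\label{sec:open}
\begin{enumerate}
\item Can the reduction to Sidon sets be made deterministic? This question was raised in \cite{FJX25}.
\item Do $3$SUM and $3$SUM on Sidon sets have the same optimal exponent? Our reduction, like that of \cite{JX23}, keeps only a small fraction of the saving over quadratic time.
\end{enumerate}

\end{document}
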